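\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper, total={5.8in, 8.5in}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\renewcommand*{\theobservation}{\Alph{observation}}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newenvironment{claim}[1]{\par\medskip\noindent\textit{Claim #1. }\itshape}{\par\medskip}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\lf}{{\leftarrow}}
\newcommand{\rt}{{\rightarrow}}

\begin{document}
\title{On the recognition of rectangle intersection graphs\\ with small stab number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{stab number} of a graph is the least number of horizontal lines that together meet all the rectangles in some rectangle intersection representation of it. Stab number 1 defines the interval graphs. We prove that for every fixed $k\geq 2$, deciding whether the stab number is at most $k$ is NP-complete. In fact, it is NP-hard to tell chordal graphs of stab number at most 2 from chordal graphs that have no rectangle intersection representation at all. We also prove that deciding whether a split graph has boxicity at most 2 is NP-complete. These results answer questions of Chakraborty and Francis. Knowing a representation does not help: given $n$ rectangles, it is NP-hard to decide whether their intersection graph has stab number at most 2 or at least $(\frac12-\epsilon)n$. Finally, we show that large cliques are the only source of hardness when $k$ is fixed. For all fixed $k$ and $\omega$, it can be decided in polynomial time whether a graph of clique number at most $\omega$ has stab number at most $k$.
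\end{abstract}

\section{Introduction}
A \emph{rectangle intersection representation} of a graph $G$ assigns an axis-parallel rectangle $r_v$ to each vertex $v$, so that distinct vertices are adjacent precisely when their rectangles meet. A graph with such a representation is a \emph{rectangle intersection graph}, or a graph of \emph{boxicity} at most 2.

We use the terminology of Chakraborty and Francis~\cite{cf}. A representation is \emph{$k$-stabbed} if it comes with $k$ horizontal \emph{stab lines} and each rectangle meets at least one of them. It is \emph{$k$-exactly stabbed} if each rectangle meets exactly one. The graphs with such representations are called \emph{$k$-SRIGs} and \emph{$k$-ESRIGs} respectively. The least $k$ for which $G$ is a $k$-SRIG is its \emph{stab number} $stab(G)$, and the least $k$ for which it is a $k$-ESRIG is its \emph{exact stab number} $estab(G)$. Each is infinite if no such $k$ exists.

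\subsection{Motivation and related work}
Interval graphs, which are the 1-SRIGs, can be recognized in linear time~\cite{booth}. Kratochv\'il~\cite{kratochvil} proved that recognizing rectangle intersection graphs is NP-complete, even among bipartite graphs. The stab number was introduced in~\cite{cf} in order to find out where, and why, problems become hard between these two classes.

For recognition, few cases have been settled. Bhore et al.~\cite{bhore} studied the 2-SRIGs under another name and left their recognition open. Chakraborty and Francis~\cite{cf} gave polynomial-time algorithms for block graphs when $k=2$ and for trees when $k\leq3$. Chakraborty, Das, Francis and Sen~\cite{cdfs} gave a linear-time algorithm for one subclass of the 2-SRIGs on triangle-free inputs, and showed that colouring 2-SRIGs is NP-complete. Recognition is known to be NP-complete for some other classes defined by a stabbing line, such as stabbable grid intersection graphs, where the line may be slanted~\cite{cgr}.

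The first three questions at the end of~\cite{cf} all concern recognition. Question~1 asks for a polynomial-time algorithm or a forbidden structure characterization for 2-SRIGs. Question~2 asks for the same within chordal graphs and within split graphs. Question~3 asks for the complexity of recognizing split graphs that are 3-SRIGs, which are just the split graphs of boxicity at most 2. This is the case left open by the theorem of Adiga, Bhowmick and Chandran~\cite{adiga} that deciding whether a split graph has boxicity at most 3 is NP-complete.

\subsection{Contributions and organization of the paper}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:basic} we develop two tools: a frame that lets us prescribe the directions in which a rectangle is unbounded, and a gadget for clauses.

Section~\ref{sec:hard} contains the hardness results. We show that recognizing split graphs of boxicity at most 2 is NP-complete (Theorem~\ref{thm:split}), which answers Question~3 of~\cite{cf}. We then show that every class between the chordal 2-ESRIGs and the rectangle intersection graphs is NP-hard to recognize, even on chordal inputs (Theorem~\ref{thm:chordal}). So recognizing $k$-SRIGs, or $k$-ESRIGs, is NP-complete for every $k\geq 2$. This answers Question~1 and the chordal case of Question~2; the split case of Question~2 remains open. Both reductions use a linear number of vertices, and so give exponential lower bounds under the Exponential Time Hypothesis (Corollary~\ref{cor:eth}). Next, we show that even when a representation with $n$ rectangles is supplied, it is NP-hard to distinguish stab number at most 2 from stab number at least $(\frac12-\epsilon)n$ (Theorem~\ref{thm:gap}). Note that $n$ stab lines always suffice.

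In Section~\ref{sec:alg} we prove that $k$-SRIGs and $k$-ESRIGs can be recognized in polynomial time whenever both $k$ and the clique number are bounded (Theorem~\ref{thm:alg}). For each fixed $k$, this covers all triangle-free graphs, all planar graphs and all graphs of bounded treewidth. Unless $\mathrm{P}=\mathrm{NP}$, neither bound can be dropped, by Theorem~\ref{thm:chordal} and by Kratochv\'il's theorem.

\section{Preliminaries}\label{sec:prelim}
We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex. For a vertex set $D$, $N(D)$ is the set of vertices outside $D$ with a neighbour in $D$. A graph is \emph{split} if its vertex set is the union of a clique and an independent set, and \emph{chordal} if it has no induced cycle of length at least four. A vertex whose neighbourhood is a clique lies on no such cycle.

Rectangles are closed and axis-parallel, and may be degenerate. Pairwise intersecting rectangles have a common point (the Helly property). The \emph{span} of a rectangle is its projection on the $x$-axis. In constructions we also use unbounded rectangles, such as strips, half-planes and rays. Intersecting them with a large square makes them bounded without changing the intersection graph.

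The coordinates of a point $p$ are $x(p)$ and $y(p)$. A \emph{direction} is one of the unit vectors $\up,\dn,\lf,\rt$. A point $p$ is \emph{beyond} a rectangle $r$ in direction $d$ if $\langle p,d\rangle>\langle q,d\rangle$ for all $q\in r$. For $d=\up$ and $d=\dn$ we also say that $p$ is \emph{above} or \emph{below} $r$. A point lies outside $r$ if and only if it is beyond $r$ in some direction.

Only the relative order of the sides and stab lines matters in a representation. Hence recognizing rectangle intersection graphs, $k$-SRIGs or $k$-ESRIGs is in NP. We need two known facts.

\begin{theorem}[\cite{cf}]\label{thm:cf}
For $k\leq 3$, every $k$-SRIG is a $k$-ESRIG. Every split graph of boxicity at most 2 is a 3-ESRIG.
\end{theorem}

A \emph{monotone formula} has variables numbered $1,\ldots,\ell$ and clauses numbered $1,\ldots,m$. Each clause is a disjunction of three literals, not necessarily distinct, which are all positive or all negative. We list the literals of a clause in non-decreasing order of their variables. The $h$-th position of clause $j$ is called an \emph{occurrence} and is identified with the integer $u=4j+h$. The number of its variable is $i(u)$. We put $M=4m+4$, so that $0<u<M$ for every occurrence $u$. A \emph{solution} is a satisfying assignment together with one \emph{chosen} true occurrence in each clause. Part~(a) below is well known (see~\cite{gold}).

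\begin{lemma}\label{lem:sat}
\textup{(a)} 3-SAT has a linear-size reduction to satisfiability of monotone formulas.

\textup{(b)} Given a monotone formula, a positive occurrence $u_0$, and a satisfying assignment in which $u_0$ is false, it is NP-hard to decide whether $u_0$ is true in some satisfying assignment.
\end{lemma}
\begin{proof}
(a) For each variable $\xi$, take a new variable $\xi'$, replace $\neg\xi$ by $\xi'$ everywhere, and add the clause $\neg\xi\vee\neg\xi'\vee\neg\xi'$. A satisfying assignment of the old formula extends to the new one by $\xi'=\neg\xi$. A satisfying assignment of the new formula restricts to one of the old, since $\xi'$ implies $\neg\xi$.

(b) Take a 3-SAT formula $\psi$ and a new variable $\xi_0$. Replace each clause $a\vee b\vee c$ by the clauses $a\vee b\vee\zeta$ and $\neg\zeta\vee c\vee\neg\xi_0$, using a new variable $\zeta$ each time. Add the clause $\xi_0\vee\xi_0\vee\neg\xi_0$. The result is satisfied when $\xi_0$ is false and every $\zeta$ is true. It can be satisfied with $\xi_0$ true if and only if $\psi$ is satisfiable. Now apply (a), and let $u_0$ be a positive occurrence of $\xi_0$.
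\end{proof}

\section{Basic results}\label{sec:basic}
A \emph{set system} $\cS$ is a finite indexed family of nonempty subsets of a finite set $P$ of \emph{points}. The graph $G(\cS)$ has a vertex for each point and for each set. The points form an independent set, a point is adjacent to the sets that contain it, and two sets are adjacent if they intersect. A \emph{drawing} of $\cS$ places the points in the plane and assigns a rectangle $r_S$ to each set $S$, so that $p$ lies in $r_S$ if and only if $p\in S$. It is \emph{faithful} if disjoint sets get disjoint rectangles.

\begin{observation}\label{obs:draw}
\textup{(a)} Every rectangle intersection representation of $G(\cS)$ gives a drawing of $\cS$ with the same rectangles $r_S$, in which each point $p$ is placed in $r_p$.

\textup{(b)} If $\cS$ has a faithful drawing, then $G(\cS)$ is a rectangle intersection graph.
\end{observation}
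\begin{proof}
For (a), note that $N[p]$ is a clique, and place $p$ at a common point of its rectangles. For (b), enlarge all rectangles slightly, and then move the points by a smaller amount so that their $x$-coordinates are distinct. The points and rectangles now represent $G(\cS)$.
\end{proof}

We refer to the operation in the proof of (b) as putting the drawing in \emph{general position}. The next observation is the usual conflict between two non-edges, familiar from the theory of order dimension (see~\cite{yannakakis,chaplick}).

\begin{observation}\label{obs:conflict}
Let $p\in S'\setminus S$ and $p'\in S\setminus S'$. In a drawing, there is no direction $d$ in which both $p$ is beyond $r_S$ and $p'$ is beyond $r_{S'}$.
\end{observation}
\begin{proof}
Otherwise $\langle p,d\rangle>\langle p',d\rangle>\langle p,d\rangle$.
\end{proof}

\begin{observation}\label{obs:sides}
Let $I,J$ be intervals, and let $a\in I\cap J$, $b\in I\setminus J$ and $c\in J\setminus I$. Then $b$ and $c$ lie on opposite sides of $a$. If $z\notin I$ is on the same side of $a$ as $b$, then $b$ lies between $a$ and $z$.
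\end{observation}

Both statements follow at once from the convexity of $I$ and $J$.

\subsection{Forcing rectangles to be unbounded}

\begin{definition}
A \emph{marked system} is a set system together with a nonempty set $O\subseteq P$ of \emph{hubs}, such that every set contains a hub and has one of four types. The type determines the \emph{open directions} of the set: $\up,\dn$ for a \emph{vertical} set, $\lf,\rt$ for a \emph{horizontal} set, $\dn$ for a \emph{bottomless} set, and none for a \emph{plain} set.

A \emph{marked drawing} is a drawing in which each $r_S$ is unbounded in exactly the open directions of $S$. It is \emph{tidy} if it is faithful and, for every set $S$, hub $o\notin S$ and open direction $d$ of $S$, the ray from $o$ in direction $d$ misses $r_S$.
\end{definition}

We turn a marked system $\cS$ into an ordinary set system $\cS^+$. Add two points $\alpha,\beta$, and a point $o^d$ for every hub $o$ and direction $d$. Let $P^+$ be the resulting set of points, and let $O^d=\{o^d\colon o\in O\}$. Replace each set $S$ by
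\[S^+=S\cup\{o^d\colon o\in S\cap O,\ d\text{ is an open direction of }S\}.\]
Finally, add seven \emph{frame sets}: the set $Z_d=P^+\setminus O^d$ for each direction $d$, and
\[Y_\up=Z_\up\setminus\{\alpha,\beta\},\qquad Y_\lf=Z_\lf\setminus\{\alpha\},\qquad Y_\rt=Z_\rt\setminus\{\beta\}.\]
Every frame set contains $P$. By a \emph{symmetry} we mean one of the eight linear isometries of the plane that permute the four directions.

\begin{lemma}\label{lem:frame}
Consider a drawing of $\cS^+$ by bounded rectangles. After applying a suitable symmetry, the following hold.
\begin{itemize}
\item[\textup{(a)}] Each point of $O^d$ is beyond $r_{Z_d}$ in direction $d$ and in no other direction.
\item[\textup{(b)}] No point of $P$ is beyond $r_{S^+}$ in an open direction of $S$.
\end{itemize}
Consequently, extending each $r_{S^+}$ to infinity in the open directions of $S$ gives a marked drawing of $\cS$.
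\end{lemma}
\begin{proof}
Let $\Delta_d$ be the set of directions in which some point of $O^d$ is beyond $r_{Z_d}$. These four sets are nonempty, and they are pairwise disjoint by Observation~\ref{obs:conflict}. So $\Delta_d=\{\delta(d)\}$ for a permutation $\delta$ of the directions. Applying Observation~\ref{obs:conflict} again, we get:
\begin{itemize}
\item[$(*)$] If a set $T$ of $\cS^+$ meets $O^d$, then no point of $Z_d$ is beyond $r_T$ in direction $\delta(d)$.
\end{itemize}
The point $\alpha$ belongs to all four sets $Z_d$, and $Y_d$ contains $O^{d'}$ whenever $d'\neq d$. By $(*)$, $\alpha$ must be beyond $r_{Y_\up}$ in direction $\delta(\up)$, and beyond $r_{Y_\lf}$ in direction $\delta(\lf)$. These two rectangles intersect, so $\delta(\up)$ is not opposite to $\delta(\lf)$. The same argument with $\beta$ shows that $\delta(\up)$ is not opposite to $\delta(\rt)$. Hence $\delta(\up)$ is opposite to $\delta(\dn)$, and $\delta$ is induced by a symmetry.

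After applying the inverse symmetry, $\delta$ is the identity. This gives (a), and (b) follows from $(*)$ because $S$ contains a hub. By (b), a point of $P\setminus S$ is beyond $r_{S^+}$ in a direction that is not open, and it remains so after the extension.
\end{proof}

\begin{lemma}\label{lem:build}
If $\cS$ has a tidy marked drawing, then $G(\cS^+)$ is a rectangle intersection graph. If, in addition, every set of $\cS$ is vertical or bottomless, then $G(\cS^+)$ is a 2-ESRIG.
\end{lemma}
\begin{proof}
Let $R$ be an integer larger than the absolute value of every coordinate of a point or side in the drawing. Keep the points of $P$, and put
\[o^d=o+3Rd,\qquad \alpha=(-2R,2R),\qquad \beta=(2R,2R),\]
\[r_{S^+}=r_S,\qquad r_{Z_d}=\{q\colon\langle q,d\rangle\leq 2R\},\qquad r_{Y_d}=\{q\colon\langle q,d\rangle\leq R\}.\]
The seven half-planes contain exactly the required points. No $r_S$ contains $\alpha$ or $\beta$, because none is unbounded both vertically and horizontally. If $d$ is not an open direction of $S$, then $o^d\notin r_S$. If it is, then by tidiness $o^d\in r_S$ if and only if $o\in S$. So this is a drawing of $\cS^+$. It is faithful, since the old drawing was faithful and a frame set meets every set. Observation~\ref{obs:draw}(b) gives the first statement.

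For the second, put the drawing in general position. Replace each point of $O^\dn$ by the downward ray from it, and every other point by the upward ray from it. The rays are pairwise disjoint. The half-plane $r_{Z_\dn}$ contains the initial points of the upward rays and misses the downward rays. Every other rectangle is unbounded downwards and reaches higher than all points of $O^\dn$, so it meets a ray only if it contains its initial point. Thus we still have a representation of $G(\cS^+)$, and each object in it is unbounded upwards or downwards. Intersect everything with a large square, and take the lines through its top and bottom sides as stab lines. The graph is a 2-SRIG, and hence a 2-ESRIG by Theorem~\ref{thm:cf}.
\end{proof}

\subsection{A gadget for clauses}
Let $K$ be a set of points containing a hub $o$, and let $s_1,s_2,s_3,t_1,t_2,t_3$ be six points outside $K$. Put $K_1=K$ and $K_{h+1}=K_h\cup\{s_h,t_h\}$. The \emph{gadget with core $K$} consists of the six vertical sets
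\[K_h\cup\{s_h\},\qquad K_h\cup\{t_h\}\qquad (h=1,2,3)\]
and the two bottomless sets
\[A_h=K_h\cup\{t_h,s_{h+1}\}\qquad(h=1,2).\]
The vertical sets arrange the pairs $\{s_h,t_h\}$ in a nested fashion around $o$, and leave each pair free to be swapped. The sets $A_1$ and $A_2$ prevent $t_1,t_2,t_3$ from all lying on one side of $o$.

\begin{lemma}\label{lem:clause}
Consider a marked drawing of a system that includes the gadget, and a point $\lambda\notin K_4$. Then $x(t_h)$ lies between $x(o)$ and $x(\lambda)$ for some $h\in\{1,2,3\}$.
\end{lemma}
\begin{proof}
Vertical sets are drawn as vertical strips, so membership in them depends only on the $x$-coordinate. In particular $x(\lambda)\neq x(o)$. By Observation~\ref{obs:sides}, one of $s_h,t_h$ is to the left of $o$ and the other is to the right. If some $t_h$ is on the same side as $\lambda$, we are done by the same observation, since $\lambda\notin K_h\cup\{t_h\}$.

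Otherwise $s_1,s_2,s_3$ are all on one side of $o$. Let $h\in\{1,2\}$. As $s_{h+1}\notin K_h\cup\{s_h\}$, the number $x(s_h)$ lies between $x(o)$ and $x(s_{h+1})$, and therefore in the span of $r_{A_h}$. Since $A_h$ is bottomless and $s_h\notin A_h$, the point $s_h$ is above $r_{A_h}$. But $s_1\in A_2\setminus A_1$ and $s_2\in A_1\setminus A_2$, so this contradicts Observation~\ref{obs:conflict}.
\end{proof}

\begin{lemma}\label{lem:clausedraw}
Suppose that all points of a system that includes the gadget have been given $x$-coordinates, and measure distances horizontally from $o$. Assume that for some $b\geq0$ and $H$:
\begin{itemize}
\item[\textup{(i)}] the points at distance at most $b$ are exactly those of $K$, and all points outside $K_4$ are at distance more than $b+3$;
\item[\textup{(ii)}] $s_h$ and $t_h$ are at distance $b+h$ on opposite sides of $o$, and $t_1,t_2,t_3$ are not all on the same side;
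\item[\textup{(iii)}] the points of $K\cup\{t_1,t_2,t_3\}$ have been given $y$-coordinates that are at most $H$.
\end{itemize}
Then $y(s_1),y(s_2),y(s_3)$ can be chosen in $\{H,H+1\}$ so that the eight sets of the gadget can be drawn according to their types, whatever the $y$-coordinates of the other points. Each span is the smallest interval containing the $x$-coordinates of the members of the set, and each top side is at height $H$ or $H+1$.
\end{lemma}
\begin{proof}
Use the stated spans. Each of the six strips then contains exactly the required points. The only point outside $A_h$ whose $x$-coordinate can lie in the span of $r_{A_h}$ is $s_h$. By (ii), there is $g\in\{1,2\}$ such that $s_g$ and $s_{g+1}$ are on opposite sides of $o$. Then $t_g$ and $s_{g+1}$ are both opposite to $s_g$, so $x(s_g)$ is not in the span of $r_{A_g}$. Let $g'=3-g$. Put $s_{g'}$ at height $H+1$ and the other two points $s_h$ at height $H$. Put the top side of $r_{A_g}$ at height $H+1$ and that of $r_{A_{g'}}$ at height $H$.
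\end{proof}

\section{Hardness results}\label{sec:hard}
Throughout this section, $\varphi$ is a monotone formula. Both of our marked systems have two points $s_u,t_u$ for each occurrence $u$. The \emph{gadget of clause $j$} uses $s_{4j+h}$ and $t_{4j+h}$ in the roles of $s_h$ and $t_h$. There is also a set $E_u$ with $t_u\notin E_u$. In each clause, the gadget forces some $x(t_u)$ into the span of $r_{E_u}$, so that $t_u$ has to be separated from $r_{E_u}$ vertically. The rest of the construction ensures that this cannot happen for two complementary literals.

\subsection{Split graphs}

\begin{theorem}\label{thm:split}
Deciding whether a split graph has boxicity at most 2 is NP-complete. For every fixed $k\geq3$, so is deciding whether a split graph is a $k$-SRIG, or a $k$-ESRIG.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:cf}, all these problems are the same. We define a marked system $\cS$. Its points are $o$, $\lambda_1,\ldots,\lambda_m$, $\mu_1,\ldots,\mu_\ell$, and the points $s_u,t_u$. The only hub is $o$. The sets are as follows.
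\begin{itemize}
\item For each clause $j$, the gadget of clause $j$ with core
\[K^j=\{o,\mu_1,\ldots,\mu_\ell\}\cup\{\lambda_{j'}\colon j'<j\}\cup\{s_v,t_v\colon v<4j\}.\]
\item For each variable $i$ and each of its two literals $a$, the horizontal set
\[B_a=L_i\cup\{t_v\colon v\text{ is an occurrence of }a\},\]
where $L_i=\{o,\lambda_1,\ldots,\lambda_m\}\cup\{\mu_{i'}\colon i'<i\}\cup\{t_v\colon i(v)<i\}$.
\item For each occurrence $u$, in clause $j$ say, the plain set
\[E_u=\{o\}\cup\{\lambda_{j'}\colon j'\leq j\}\cup\{\mu_{i'}\colon i'\leq i(u)\}\cup\{t_v\colon v<u,\ i(v)\leq i(u)\}.\]
\end{itemize}
Every set of $\cS^+$ contains $o$. Hence $G(\cS^+)$ is a split graph, and every marked drawing of $\cS$ is tidy. By Observation~\ref{obs:draw}(a) and Lemmas~\ref{lem:frame} and~\ref{lem:build}, $G(\cS^+)$ has boxicity at most 2 if and only if $\cS$ has a marked drawing. The theorem therefore follows from Lemma~\ref{lem:sat}(a) and the next two claims.

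\begin{claim}{1}
If $\cS$ has a marked drawing, then $\varphi$ is satisfiable.
\end{claim}
By Lemma~\ref{lem:clause}, we can select in each clause $j$ an occurrence $u$ with $x(t_u)$ between $x(o)$ and $x(\lambda_j)$. Since $o,\lambda_j\in E_u$, the span of $r_{E_u}$ contains $x(t_u)$.

Suppose that two selected occurrences $u,v$ are occurrences of the complementary literals $a,\neg a$ of a variable $i$. The sets $B_a$ and $B_{\neg a}$ are drawn as horizontal strips. Both contain $o$ and neither contains $\mu_i$. Also, $t_u\in B_a\setminus B_{\neg a}$ and $t_v\in B_{\neg a}\setminus B_a$. By Observation~\ref{obs:sides}, one of $y(t_u),y(t_v)$, say $y(t_u)$, lies between $y(o)$ and $y(\mu_i)$. As $o,\mu_i\in E_u$, we get $t_u\in r_{E_u}$, although $t_u\notin E_u$. So no two selected occurrences are complementary, and making them all true satisfies $\varphi$.

\begin{claim}{2}
If $\varphi$ is satisfiable, then $\cS$ has a marked drawing.
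\end{claim}
Fix a solution. Put $o=(0,0)$, $\lambda_j=(-4j-4,0)$ and $\mu_i=(0,M(i+1))$. For an occurrence $u$ with $i=i(u)$, put
\[x(t_u)=\begin{cases}-u&\text{if $u$ is chosen,}\\ u&\text{otherwise,}\end{cases}\qquad
y(t_u)=\begin{cases}-(Mi+u)&\text{if $u$ is true,}\\ Mi+u&\text{if $u$ is false,}\end{cases}\]
and $x(s_u)=-x(t_u)$. The core $K^j$ is exactly the set of points with $|x|\leq 4j$. So we can draw the gadgets for $j=1,\ldots,m$ in turn by Lemma~\ref{lem:clausedraw}, with $b=4j$ and $H=M(\ell+1)+2j$. All points $s_u$ are then higher than $M(\ell+1)$, and lie in none of the rectangles defined below.

The set $L_i$ consists of the points with $|y|\leq Mi$. The points with $Mi<|y|<M(i+1)$ are the $t_v$ with $i(v)=i$. So for a literal $a$ of variable $i$, we can draw $B_a$ as $\mathbb{R}\times[-(Mi+M-1),Mi]$ if $a$ is true, and as $\mathbb{R}\times[-Mi,Mi+M-1]$ if $a$ is false.

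For an occurrence $u$ in clause $j$ with $i=i(u)$, let
\[r_{E_u}=[-4j-4,\ u-1]\times[-(Mi+u-1),\ M(i+1)].\]
This rectangle contains $o$ and exactly the required points $\lambda_{j'}$ and $\mu_{i'}$. Consider a point $t_v$. If $i(v)>i$, then $|y(t_v)|>M(i+1)$ and $t_v$ is outside. If $i(v)\leq i$ and $v<u$, then $|x(t_v)|\leq u-1$ and $|y(t_v)|\leq Mi+u-1$, so $t_v$ is inside. Finally, let $i(v)\leq i$ and $v\geq u$. Then $x(t_v)$ is outside the span, unless $v$ is the chosen occurrence of clause $j$. In that case $v$ is true, and $i(v)=i$ because the clause is sorted. So $y(t_v)\leq-(Mi+u)$, and $t_v$ is again outside. Thus $E_u$ is drawn correctly.
\end{proof}

\subsection{Chordal graphs}
The horizontal sets used above cannot be handled by the second part of Lemma~\ref{lem:build}. To avoid them, we place the gadgets side by side, with the positive clauses on the right and the negative clauses on the left. Complementary occurrences can then be made to conflict directly.

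Let $\sigma_j=1$ if clause $j$ is positive and $\sigma_j=-1$ if it is negative. For an occurrence $u$ in clause $j$, let $\sigma(u)=\sigma_j$. The marked system $\cS_\varphi$ has the points $\lambda$, $o_1,\ldots,o_m$, and $s_u,t_u$. Its hubs are $o_1,\ldots,o_m$. For each clause $j$, it contains the gadget of clause $j$ with core $\{o_j\}$. For each occurrence $u$ in clause $j$, it also contains the bottomless set
\begin{align*}
E_u=\{\lambda\}&\cup\{o_{j'}\colon \sigma_{j'}\neq\sigma_j\text{ or }j'\leq j\}\\
&\cup\{t_v\colon i(v)\leq i(u)\text{, and either }\sigma(v)\neq\sigma(u)\text{ or }v<u\}.
\end{align*}
Let $G_\varphi=G(\cS_\varphi^+)$. In a marked drawing of $\cS_\varphi$, call an occurrence $u$ \emph{raised} if $t_u$ is above $r_{E_u}$.

\begin{lemma}\label{lem:raised}
For every marked drawing of $\cS_\varphi$, there is a satisfying assignment of $\varphi$ in which all raised occurrences are true.
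\end{lemma}
\begin{proof}
By Lemma~\ref{lem:clause}, each clause $j$ has an occurrence $u$ with $x(t_u)$ between $x(o_j)$ and $x(\lambda)$. The bottomless set $E_u$ contains $o_j$ and $\lambda$ but not $t_u$, so $u$ is raised. If $u$ and $v$ are occurrences of complementary literals, then $t_u\in E_v\setminus E_u$ and $t_v\in E_u\setminus E_v$. By Observation~\ref{obs:conflict}, they are not both raised. So all raised occurrences can be made true, and this satisfies $\varphi$.
\end{proof}

\begin{lemma}\label{lem:chordaldraw}
From a solution of $\varphi$, a tidy marked drawing of $\cS_\varphi$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Put $\lambda=(0,0)$ and $o_j=(10j\sigma_j,0)$. Let $u=4j+h$ and $i=i(u)$. Put
\[x(t_u)=\begin{cases}\sigma_j(10j-h)&\text{if $u$ is chosen,}\\ \sigma_j(10j+h)&\text{otherwise,}\end{cases}\qquad
y(t_u)=\begin{cases}Mi+u&\text{if $u$ is true,}\\ Mi&\text{if $u$ is false,}\end{cases}\]
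and $x(s_u)=2x(o_j)-x(t_u)$. Draw the gadgets by Lemma~\ref{lem:clausedraw}, with $b=0$ and $H=M(\ell+1)$. Let the span of $r_{E_u}$ be the interval with ends $-\sigma_j(10m+4)$ and $\sigma_j(10j+h-\frac12)$. Put its top side at height $Mi+u-\frac12$ if $u$ is true, and at height $Mi+M-1$ if $u$ is false.

This rectangle contains $\lambda$, exactly the required hubs, and no point $s_v$. For a point $t_v$ there are three cases.
\begin{itemize}
\item Let $i(v)>i$. Then $y(t_v)\geq M(i+1)$, so $t_v$ is outside.
\item Let $i(v)\leq i$, and either $\sigma(v)\neq\sigma(u)$ or $v<u$. Then $x(t_v)$ is in the span. If $i(v)<i$, or if $u$ or $v$ is false, then $t_v$ is not higher than the top side. Otherwise $u$ and $v$ are true occurrences of the same variable. They then have the same sign, so $v<u$ and $y(t_v)\leq Mi+u-1$. In all cases $t_v$ is inside.
\item Let $i(v)\leq i$, $\sigma(v)=\sigma(u)$ and $v\geq u$. Then $x(t_v)$ is outside the span, unless $v$ is the chosen occurrence of clause $j$. In that case $i(v)=i$ because the clause is sorted. So $u$ and $v$ are both true, and $y(t_v)\geq Mi+u$. Hence $t_v$ is outside.
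\end{itemize}
We therefore have a marked drawing. The rectangles of the gadget of clause $j$ lie in the strip $|x-x(o_j)|\leq3$, and every rectangle that meets this strip belongs to a set containing $o_j$. Also, all the sets $E_u$ contain $\lambda$. So the drawing is faithful. The vertical line through $o_j$ meets only rectangles of sets containing $o_j$, and all open directions are vertical. So the drawing is tidy.
\end{proof}

\begin{theorem}\label{thm:chordal}
Given a chordal graph $G$, it is NP-hard to distinguish between the case $estab(G)\leq2$ and the case that $G$ is not a rectangle intersection graph. In particular, for every fixed $k\geq2$, recognizing $k$-SRIGs and recognizing $k$-ESRIGs are NP-complete, even for chordal graphs.
\end{theorem}
\begin{proof}
If $\varphi$ is satisfiable, then $G_\varphi$ is a 2-ESRIG by Lemmas~\ref{lem:chordaldraw} and~\ref{lem:build}. If $G_\varphi$ is a rectangle intersection graph, then $\varphi$ is satisfiable by Observation~\ref{obs:draw}(a) and Lemmas~\ref{lem:frame} and~\ref{lem:raised}.

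It remains to check that $G_\varphi$ is chordal. The neighbourhood of each point is a clique, so we may delete the points. If $S$ belongs to the gadget of clause $j$, then every set of $\cS_\varphi^+$ that meets $S^+$ contains $o_j$. So the remaining neighbours of $S^+$ form a clique, and we may delete all such vertices $S^+$ too. The sets that are left all contain $\lambda$, and form a clique.
\end{proof}

Both reductions produce graphs with $O(\ell+m)$ vertices. Under the Exponential Time Hypothesis, 3-SAT with $\ell$ variables and $m$ clauses cannot be solved in time $2^{o(\ell+m)}$~\cite{ipz}. Together with Lemma~\ref{lem:sat}(a), this gives the following.

\begin{corollary}\label{cor:eth}
Under the Exponential Time Hypothesis, none of the problems in Theorems~\ref{thm:split} and~\ref{thm:chordal} can be solved in time $2^{o(n)}$ on graphs with $n$ vertices.
\end{corollary}

\noindent\textit{Remarks.} Theorem~\ref{thm:chordal} also limits the forbidden structure characterizations asked for in~\cite{cf}. Unless $\mathrm{NP}=\mathrm{coNP}$, the 2-SRIGs cannot be characterized, even within chordal graphs, by obstructions whose presence has a certificate that can be checked in polynomial time.

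\subsection{Graphs given with a representation}
One might suspect that the stab number is hard to compute only because a representation is hard to find. The next theorem shows that this is not so.

\begin{theorem}\label{thm:gap}
Fix $\epsilon>0$. Given a rectangle intersection representation of a graph $G$ with $n$ vertices, it is NP-hard to distinguish between the cases $estab(G)\leq 2$ and $stab(G)\geq(\frac12-\epsilon)n$.
\end{theorem}
\begin{proof}
Take $\varphi$, $u_0$ and a satisfying assignment as in Lemma~\ref{lem:sat}(b). Write $t=t_{u_0}$, $E=E_{u_0}^+$, $p=o_1^\up$ and $Z=Z_\up$. Let $\nu=\lceil|V(G_\varphi)|/\epsilon\rceil$. Form $G$ by adding to $G_\varphi$ two sets $Q,Q'$ of $\nu$ new vertices each. Every vertex of $Q$ has neighbourhood $N[t]\cup\{E\}$, and every vertex of $Q'$ has neighbourhood $N[p]\cup\{Z\}$, where $N[t]$ and $N[p]$ are taken in $G_\varphi$. Then $n\leq(2+\epsilon)\nu$, so $\nu\geq(\frac12-\epsilon)n$.

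\begin{claim}{1}
From a solution in which $u_0$ is false or chosen, a representation of $G$ can be computed in polynomial time. If $u_0$ is chosen, then $G$ is a 2-ESRIG.
\end{claim}
Take the drawing of $\cS_\varphi^+$ constructed in Lemmas~\ref{lem:chordaldraw} and~\ref{lem:build}. Its points are distinct and have integer coordinates. Let $\gamma$ be the shortest segment from $t$ to $r_E$. It has length $\frac12$. It is horizontal if $u_0$ is false, and it goes straight down from $t$ if $u_0$ is chosen. The only sides with non-integer coordinates belong to the rectangles $r_{E_v}$, and no two of these sides lie on a common line. Hence $\gamma$ meets only $r_E$ and the rectangles that contain $t$. Let $\gamma'$ be the vertical segment from $p$ down to $r_Z$. It meets only $r_Z$ and the rectangles that contain $p$. The two segments are disjoint, and contain no points of the drawing other than $t$ and $p$.

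Put the drawing in general position, and replace $t$ and $p$ by tiny squares. Represent $Q$ by $\nu$ disjoint translates of $\gamma$ starting in the square of $t$. Represent $Q'$ by $\nu$ disjoint translates of $\gamma'$ starting in the square of $p$. This is a representation of $G$.

If $u_0$ is chosen, all the new segments are vertical. Replace the points by rays as in Lemma~\ref{lem:build}, and extend the two squares and the new segments upwards to infinity. If the squares are small enough, each extended square meets the same old objects as the corresponding ray would. The part added to a segment lies within its extended square. So no new intersections arise, and two stab lines suffice as in Lemma~\ref{lem:build}. This proves the claim.

\begin{claim}{2}
If $u_0$ is false in every satisfying assignment, then $stab(G)\geq\nu$.
\end{claim}
Take any representation of $G$. By Observation~\ref{obs:draw}(a), it gives a drawing of $\cS_\varphi^+$ with $t\in r_t$ and $p\in r_p$. Apply the symmetry of Lemma~\ref{lem:frame} to the whole representation. Any two disjoint rectangles are strictly separated by a horizontal or a vertical line. For $r_p$ and $r_Z$ this line is horizontal, by Lemma~\ref{lem:frame}(a). The point $t$ is not below $r_E$ by Lemma~\ref{lem:frame}(b), and it is not above $r_E$ by Lemma~\ref{lem:raised}. So for $r_t$ and $r_E$ the line is vertical.

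All rectangles of $Q'$ meet the first line, and all rectangles of $Q$ meet the second. The two lines are perpendicular, so one of them is vertical in the original representation. Pairwise disjoint rectangles that meet a common vertical line need different stab lines. This proves the claim.
\medskip

The reduction outputs the representation that Claim~1 produces from the given assignment. If $u_0$ is true in some satisfying assignment, then there is a solution in which it is chosen, and $estab(G)\leq2$ by Claim~1. Otherwise Claim~2 applies.
\end{proof}

\section{Graphs of bounded clique number}\label{sec:alg}
Fix $k$ and $\omega$, and let $w=k\omega$. In this section $G$ has clique number at most $\omega$, and \emph{representation} means $k$-stabbed rectangle intersection representation. Everything holds for exactly stabbed representations too, on replacing ``at least one'' by ``exactly one'' in Definition~\ref{def:slice}.

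A vertical line meets at most $w$ rectangles of a representation, since those that also meet a given stab line form a clique. This fact is behind the pathwidth bound in~\cite{cf}. It suggests a dynamic program that sweeps from left to right, in the manner of Saxe's algorithm for bandwidth~\cite{saxe}. The difficulty is that deleting the vertices on the sweep line may leave many components, and we would have to remember which of them have been passed. (A similar difficulty arises for connected pathwidth~\cite{dor}.) We overcome it by showing geometrically that most of these components can be discarded. We identify components with their vertex sets.

\begin{definition}\label{def:slice}
Let $X\subseteq V(G)$ with $|X|\leq w$. A \emph{slice} on $X$ consists of numbers $a_1<\cdots<a_k$, a closed interval $W$ called the \emph{window}, and a closed interval $I_v$ for each $v\in X$. Each $I_v$ must contain at least one $a_i$, and for distinct $u,v\in X$, the intervals $I_u$ and $I_v$ must meet if and only if $uv\in E(G)$. Two slices are identified if an increasing bijection of $\mathbb{R}$ maps one to the other.

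Let $\eta$ be a slice on $T$, and let $D\subseteq V(G)\setminus T$. We say that $D$ \emph{fits} $\eta$ if $G[T\cup D]$ has a representation with stab lines $y=a_1,\ldots,y=a_k$, in which $r_v=\mathbb{R}\times I_v$ for $v\in T$, and $r_v$ is a bounded rectangle inside $\mathbb{R}\times W$ for $v\in D$.
\end{definition}

A slice is determined by the relative order of at most $k+2+2w$ numbers. So the number of slices on any one set is at most a constant $\kappa=\kappa(k,\omega)$. The graph $G$ is a $k$-SRIG if and only if $V(G)$ fits some slice on $\emptyset$.

\begin{lemma}\label{lem:sweep}
Let $F=G[T\cup D]$, where $T\cap D=\emptyset$. Suppose that $F-X$ has at most $c$ components whenever $T\subseteq X\subseteq V(F)$ and $|X|\leq w$. Then it can be decided whether $D$ fits a given slice $\eta$ on $T$ in time $n^{O(w)}$, up to a factor depending on $k$, $\omega$ and $c$, where $n=|V(G)|$.
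\end{lemma}
\begin{proof}
A \emph{state} is a triple $(X,\theta,U)$ with the following properties. First, $T\subseteq X\subseteq V(F)$ and $|X|\leq w$. Second, $\theta$ is a slice on $X$ that restricts to $\eta$ and has $I_v\subseteq W$ for all $v\in X\setminus T$. Third, $U$ is a union of components of $F-X$. There are at most $(n+1)^w\kappa2^c$ states. We allow two kinds of moves between states:
\begin{itemize}
\item add a vertex $v\notin X\cup U$ to $X$, extending $\theta$;
\item transfer from $X$ to $U$ a vertex $v\notin T$ all of whose neighbours in $F$ lie in $X\cup U$, restricting $\theta$.
\end{itemize}
It suffices to show that $D$ fits $\eta$ if and only if $(T,\eta,D)$ can be reached from $(T,\eta,\emptyset)$.

Suppose that $D$ fits $\eta$. Widen the rectangles of $D$ slightly so that all their vertical sides have different $x$-coordinates, and sweep a vertical line from left to right. Let $X$ be the set of vertices whose rectangles meet the line, and $U$ the set of those whose rectangles lie entirely to its left. This gives the required sequence of moves.

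Conversely, take such a sequence. Fix real numbers for $\eta$. Whenever a vertex $v$ is added, choose $I_v$ in the prescribed position relative to the numbers of the current slice. Let $r_v=[e,e']\times I_v$, where $v$ is added in move $e$ and transferred in move $e'$. Two spans meet if and only if the two vertices lie in $X$ together at some time. When they do, the rectangles meet if and only if the vertices are adjacent, by the definition of a slice. The condition on transfers ensures that any two adjacent vertices do lie in $X$ together at some time. So $D$ fits $\eta$.
\end{proof}

\begin{lemma}\label{lem:discard}
Let $|T|\leq w$, and let $D_0,D_1,\ldots,D_{2w+1}$ be distinct components of $G-T$ with $N(D_i)=T$ for all $i$. Suppose that they all fit the same slices on $T$. If $G-D_0$ has a representation, then so does $G$.
\end{lemma}
\begin{proof}
Take a representation of $G-D_0$. For $i\geq1$, let $J_i$ be the union of the spans of the rectangles of $D_i$. This is an interval, and it meets the span of every rectangle of $T$.

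We first find an $i$ such that $J_i$ is contained in the span of every rectangle of $T$. If $T=\emptyset$, any $i$ will do. Otherwise let $a$ be the largest left end and $b$ the smallest right end of these spans. If $J_i$ contains a number less than $a$, then it contains $a$. If it contains a number greater than $b$, then it contains $b$. Each of $a,b$ lies in at most $w$ of the $2w+1$ intervals $J_i$, so a suitable $i$ exists.

Write $D=D_i$ and $J=J_i$. Let $\Omega$ be the union of the rectangles of $D$, and let $W$ be its projection on the $y$-axis. The stab lines, the window $W$ and the rectangles of $T$ define a slice $\eta$ on $T$. The set $D$ fits $\eta$, and hence so does $D_0$. We now pull the representation apart to make room for $D_0$.

Let $\Gamma$ be a simple polygonal curve consisting of the upward ray from a highest point of $\Omega$, the downward ray from a lowest point of $\Omega$, and a path in $\Omega$ between these two points. It lies in $J\times\mathbb{R}$, and divides the plane into a left and a right region. The rectangle of a vertex outside $D\cup T$ is disjoint from $\Omega$. So it either lies in one of the two regions, in which case we call it \emph{left} or \emph{right}, or it meets one of the rays without containing its initial point. In the latter case, it lies entirely above or entirely below the strip $\mathbb{R}\times W$. Call these last rectangles, together with those of $T$, \emph{long}.

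Let $\Lambda$ be larger than the width of the whole representation. Translate the left rectangles by $\Lambda$ to the left and the right rectangles by $\Lambda$ to the right. Extend each long rectangle by $\Lambda$ on both sides. Leave the rectangles of $D$ and the stab lines where they are. We check that no adjacency changes. We need only consider two rectangles whose projections on the $y$-axis meet.
\begin{itemize}
\item If neither is long, then either they are moved together, or they are disjoint both before and after.
\item Suppose that one is long and the other is long or belongs to $D$. Then either one of them belongs to $T$, and its span contains $J$, or they meet the same ray. So their spans meet both before and after.
\item Let $r$ be left and $r'$ long. The right side of $r$ and the left side of $r'$ move together. So it suffices to show that $r$ was not entirely to the right of $r'$. If $r'$ belongs to $T$, this holds because all points to the right of $J\times\mathbb{R}$ lie in the right region. If $r'$ meets the upper ray, then $r$ has a point above $\mathbb{R}\times W$. This point is in the left region, so it is to the left of that ray, as required. The lower ray is treated in the same way, and the case of a right rectangle $r$ is symmetric.
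\end{itemize}

Now take a short interval $J'$ just to the right of $J$. The box $J'\times W$ meets no rectangle except those of $T$, and each of their spans contains $J'$. Take a representation witnessing that $D_0$ fits $\eta$, and compress it horizontally so that the rectangles of $D_0$ lie in this box. Adding these rectangles gives a representation of $G$.
\end{proof}

\begin{theorem}\label{thm:alg}
There is a function $f$ such that, for a graph $G$ with $n$ vertices and clique number at most $\omega$, it can be decided in time $f(k,\omega)\,n^{O(k\omega)}$ whether $stab(G)\leq k$. The same holds for deciding whether $estab(G)\leq k$.
\end{theorem}
\begin{proof}
Let $L=(2w+2)2^\kappa$. A \emph{crowd} consists of a set $T$ with $|T|\leq w$ and $L$ distinct components of $G-T$, each with neighbourhood exactly $T$. Its \emph{size} is the total number of vertices in these components. By trying all sets $T$, we either find a crowd of minimum size or learn that there is none.

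Suppose that there is no crowd, and let $|X|\leq w$. Each component $D$ of $G-X$ is a component of $G-N(D)$, and $N(D)\subseteq X$. So $G-X$ has at most $2^wL$ components. Lemma~\ref{lem:sweep}, applied to each slice on $\emptyset$, then solves the problem.

Otherwise let $T,D_1,\ldots,D_L$ be a crowd of minimum size. Let $F=G[T\cup D_i]$, and let $T\subseteq X\subseteq V(F)$ with $|X|\leq w$. The components of $F-X$ are subsets of $D_i$, and their neighbourhoods in $G$ lie in $X$. If $L$ of them had the same neighbourhood, they would form a smaller crowd. So there are at most $2^wL$ of them. By Lemma~\ref{lem:sweep}, we can therefore compute, for each $i$, the set of slices on $T$ that $D_i$ fits.

There are at most $2^\kappa$ possibilities for this set, so $2w+2$ of the components fit the same slices. Delete one of them. By Lemma~\ref{lem:discard}, and because deleting vertices preserves the existence of a representation, the answer does not change. We repeat the procedure on the smaller graph, and finish after at most $n$ rounds.
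\end{proof}

\section{Conclusions}
Recognition becomes NP-complete as soon as a second stab line is allowed, while for any fixed number of stab lines it stays polynomial if the clique number is bounded. Among split graphs, recognizing $k$-SRIGs is polynomial for $k=1$ and NP-complete for $k\geq 3$. Our methods do not decide the remaining case, which is part of Question~2 of~\cite{cf}.

\begin{question}
What is the complexity of deciding whether a split graph is a 2-SRIG?
\end{question}

The exponent of the running time in Theorem~\ref{thm:alg} grows with $k$ and $\omega$. We do not know whether this is necessary.

\begin{question}
Can $stab(G)\leq k$ be decided in time $f(k,\omega)\,n^{O(1)}$ for graphs with $n$ vertices and clique number at most $\omega$?
\end{question}

\end{document}
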